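\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand\pf{\noindent{\bf Proof. }}
\newcommand\qed{\hfill$\square$}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\title{Lie algebras generated by extremal elements:\\ base rings and radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extremal element of a Lie algebra $L$ over a commutative ring $k$ satisfies $[x,[x,L]]\subseteq kx$. Over a field, a finite-dimensional simple Lie algebra generated by such elements is known to be classical if its extremal geometry has simply-laced type. We prove that, over any commutative ring, a finitely generated projective Lie algebra that has simple fibres and is generated by extremal elements is a twisted form of a central quotient of a Chevalley algebra. Over fields we also remove simplicity. Modulo its locally solvable radical, any Lie algebra generated by extremal elements is a direct sum of simple algebras and of forms of explicit mixed algebras in characteristics $2$ and $3$. Finally we prove a Levi theorem in all characteristics and show that it fails in type $C$.
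\end{abstract}

\section{Introduction}

The Lie algebras attached to root systems were discovered over the complex numbers, but Chevalley's integral bases make them available over every commutative ring. It is natural to look for intrinsic properties that single them out. Outside characteristic zero simplicity is not enough, and the familiar structure theory breaks down as well. A semisimple algebra need not be a sum of simple ones, the radical need not have a complement, and a simple algebra can vary in a continuous family \cite{ko}.

Let $\Phi$ be a reduced root system and let $\g_\Z$ be the lattice spanned by a Chevalley basis of the corresponding complex Lie algebra. For a commutative ring $k$ we call $\g_k=\g_\Z\otimes k$ the \emph{Chevalley algebra} of type $\Phi$ over $k$. If $k$ is a field and $\Phi$ is irreducible, the nonzero quotients of $\g_k$ are the \emph{classical} algebras of type $\Phi$.

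A long root element $x$ of $\g_k$ satisfies $[x,[x,\g_k]]\subseteq kx$. Elements with this property are called \emph{extremal}; the exact definition, valid in all characteristics, is in Section \ref{sec:ext}. They are central to Premet's characterisation \cite{p} of the classical algebras over algebraically closed fields of characteristic greater than $5$. Cohen, Steinbach, Ushirobira and Wales \cite{csuw} began the systematic study of the algebras that they generate, and of the radicals of these algebras, over fields of characteristic not $2$.

Cohen and Ivanyos \cite{ci1,ci2} showed that the extremal elements of a finite-dimensional simple algebra generated by them form a geometry which, if it has lines, is the root shadow space of a spherical building. Cuypers, Roberts and Shpectorov \cite{crs} proved that the algebra is classical when the building has simply-laced type. Cuypers and Fleischmann then showed that the geometry determines the algebra whenever the building has rank at least $3$ \cite{cf1}, and they characterised the symplectic algebras in characteristic not $2$ \cite{cf2}; see also \cite{cm}. These theorems concern simple algebras over fields. Over rings, De Medts and Wiedemann \cite{dw} have constructed Lie algebras from cubic norm pairs, and Alsaody and Desmet \cite{ad} have studied extremal elements in algebras of type $E_8$ when $6$ is invertible. Our first result is a recognition theorem with no condition on the ring or on the geometry. A \emph{geometric fibre} of a $k$-algebra $L$ is an algebra $L\otimes F$, where $F$ is an algebraic closure of $k/\m$ for a maximal ideal $\m$.

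\begin{thm}\label{thm:ring}
Let $L$ be a Lie algebra over a commutative ring $k$ that is finitely generated and projective as a module and is generated by its extremal elements. Suppose that $L/\m L$ is simple for every maximal ideal $\m$ or, more generally, that the solvable radical of every geometric fibre $\bar L$ lies in $Z(\bar L)\cap[\bar L,\bar L]$. Then there is a faithfully flat, finitely presented $k$-algebra $k_1\times\dots\times k_r$ such that each $L\otimes k_i$ is the quotient of a Chevalley algebra over $k_i$ by a central ideal.
\end{thm}

Conversely, $\g_k$ satisfies these hypotheses for every $k$ and every irreducible $\Phi$, unless $\Phi$ is $A_1$ or $B_n$ and $2$ is not invertible. In characteristic greater than $3$ the rigidity of classical algebras goes back to Rudakov \cite{ru}; compare also the fibrewise criteria in \cite{gp}. In general extremal elements are needed even when the fibres are classical, since the family in \cite{ko} deforms $B_2$ in characteristic $3$.

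Over a field we can drop every hypothesis except generation. The algebra is then locally finite, so it has a largest locally solvable ideal $\Rad(L)$.

\begin{thm}\label{thm:field}
Let $L$ be a Lie algebra of any dimension over any field $F$, generated by its extremal elements. Then $L/\Rad(L)$ is a direct sum of ideals generated by extremal elements. Each of them either is simple or becomes a mixed algebra over the separable closure of $F$.
\end{thm}

The mixed algebras are described in Definition \ref{def:mixed}. They have type $G_2$ in characteristic $3$, and type $F_4$ or $C$ in characteristic $2$. Every one of them occurs. The third theorem lifts a quotient through the radical.

\begin{thm}\label{thm:levi}
Let $L$ be a Lie algebra over a field $F$ generated by its extremal elements, and let $N\neq0$ be a finite-dimensional quotient of $L$. Suppose that one of the following holds.
\begin{itemize}
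\item[{\rm(i)}] $N$ is simple and its extremal geometry is the root shadow space of a building of type $A_n$ $(n\ge2)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$.
\item[{\rm(ii)}] $F$ is algebraically closed, $N$ is indecomposable, $\Rad(N)=0$, and $N$ is not isomorphic to $\symp_{2n}/Z(\symp_{2n})$ with $n\ge3$.
\end{itemize}
Then $L$ has a classical subalgebra that maps onto $N$. In case {\rm(i)} it has the same type as the building.
\end{thm}

The main theorem of \cite{crs} is the case $L=N$ of (i), and we use it in the proof of (i). The symplectic exception in (ii) cannot be removed: the conclusion fails whenever the characteristic is odd and properly divides $n$ (Proposition \ref{prop:counter}). We do not determine all $n$ for which it fails.

The proofs run as follows. Over an algebraically closed field, the automorphisms attached to extremal elements generate an algebraic group, in which they map onto root subgroups. Over a local ring we lift one generic element of a maximal torus, which lifts the weight decomposition. Leading components of extremal elements are again extremal. This yields first the long root vectors, to which we apply the recognition argument of \cite{crs}, and then a few further extremal elements whose identities force all products of short root vectors. Theorem \ref{thm:field} comes from applying the same algebraic group to the finitely generated subalgebras of $L$.

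Sections \ref{sec:ext} and \ref{sec:class} collect what we need on extremal elements and on classical algebras. The algebraic group is studied in Section \ref{sec:group}. In Section \ref{sec:sub} we construct a classical subalgebra over a local ring, and in Section \ref{sec:mixed} we define and recognise the mixed algebras. The last section contains the proofs of the three theorems and the symplectic counterexample.

\section{Extremal elements}\label{sec:ext}

\begin{defn}
Let $L$ be a Lie algebra over a commutative ring $k$. An element $x$ is \emph{extremal} if there is a linear form $g_x:L\to k$ such that, for all $y,z\in L$,
\begin{align}
[x,[x,y]]&=2g_x(y)x,\label{e1}\\
[[x,y],[x,z]]&=g_x([y,z])x+g_x(z)[x,y]-g_x(y)[x,z].\label{e2}
\end{align}
It is a \emph{sandwich} if one can take $g_x=0$, and \emph{pure} otherwise.
\end{defn}

The Jacobi identity then gives
\begin{equation}\label{e3}
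[x,[y,[x,z]]]=g_x([y,z])x-g_x(z)[x,y]-g_x(y)[x,z].
\end{equation}
By (\ref{e1}) and (\ref{e2}), the map $\exp(x,t):y\mapsto y+t[x,y]+t^2g_x(y)x$ is an endomorphism of $L$ for each $t\in k$.

\begin{lem}\label{lead}
Let $L=\bigoplus L_i$ be $\Z$-graded, and let $z\in L_{\le d}$ be extremal with $g_z(L_{<-d})=0$. Then its component $z_d$ is extremal, with a form that agrees with $g_z$ on $L_{-d}$ and vanishes on the other $L_i$.
\end{lem}

\pf Write (\ref{e1}) and (\ref{e2}) for $z$ and homogeneous arguments, and compare the components of highest possible degree. \qed

\medskip
For the rest of this section $L$ is a Lie algebra over a field $F$ generated by its extremal elements. The form $g_x$ is unique if $x$ is pure, and we take it to be zero if $x$ is a sandwich. The following is contained in Lemma 15 and Propositions 20 and 22 of \cite{ci1}.

\begin{lem}\label{basic}
The extremal elements span $L$, and there is a unique symmetric invariant bilinear form $g$ with $g(x,\cdot)=g_x$ for all extremal $x$. The set $\Exp(x)=\{\exp(x,t)\mid t\in F\}$ is a group of automorphisms. If $x,y$ are extremal and $g(x,y)=-1$, then $L$ has a $\Z$-grading $L_{-2}\oplus\dots\oplus L_2$ with $L_2=Fx$ and $L_{-2}=Fy$. Moreover, $[x,y]$ acts as $i$ on $L_i$, and $\ad x$ and $\ad y$ induce mutually inverse maps between $L_{-1}$ and $L_1$. \qed
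\end{lem}

In the last situation put $w(t)=\exp(x,t)\exp(y,-t^{-1})\exp(x,t)$. A direct calculation shows that $w(t)x=-t^{-2}y$ and that $w(t)=t^{-i}w(1)$ on $L_i$. Hence
\begin{equation}\label{torus}
\lambda(t)=w(t)^{-1}w(1)\quad\text{acts as $t^i$ on $L_i$.}
\end{equation}
We call extremal elements $x,y$ \emph{opposite} if $g(x,y)\ne0$. The words \emph{connected} and \emph{component} refer to the graph defined by this relation.

Let $J$ be an ideal and let $x$ be extremal. If $g_x(J)\neq0$, then (\ref{e2}) gives $[x,L]\subseteq Fx+J$. So either $g_x$ descends to $L/J$, or the image of $x$ spans an abelian ideal and is a sandwich. In particular $L/J$ is generated by extremal elements.

\begin{lem}\label{radical}
The algebra $L$ is locally finite. Its sandwiches lie in $\Rad(L)$, and $L/\Rad(L)$ has zero radical.
\end{lem}

\pf By \cite{zk}, a Lie algebra generated by finitely many sandwiches is nilpotent, in any characteristic. Following \cite{csuw}, filter the subalgebra generated by finitely many extremal elements by bracket length. By (\ref{e1}) and (\ref{e3}) the generators become sandwiches in the associated graded algebra, which is therefore finite-dimensional. This proves local finiteness. In a locally finite algebra, local solvability is preserved by extensions, which gives the last claim.

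If $s$ is a sandwich and $x$ is extremal, then $s+[x,s]=\exp(x,1)s$ is a sandwich. So the sandwiches span an ideal, which is locally nilpotent by \cite{zk}. \qed

\medskip
Since abelian ideals consist of sandwiches, a finite-dimensional $L$ has zero radical exactly when it has no nonzero sandwiches.

\begin{lem}\label{components}
Suppose that all sandwiches of $L$ are central. Let $X$ be a generating set of pure extremal elements that is invariant under $\Exp(x)$ for all $x\in X$. Then the spans $M_i$ of the components $X_i$ of $X$ are pairwise commuting ideals with sum $L$.
\end{lem}

\pf The span of $X$ is invariant under $\ad x$ for $x\in X$, so it is $L$. If $y\in X_i$, then $\exp(y,1)$ fixes $y$ and so preserves $X_i$. Hence the $M_i$ are subalgebras, and they are pairwise orthogonal.

Let $y\in X_i$ and $z\in X_j$ with $i\neq j$, and choose $z'\in X_j$ opposite to $z$. We have $g([y,z],z')=g(y,[z,z'])=0$. So $\exp(y,1)z=z+[y,z]$ is opposite to $z'$ and lies in $X_j$. Thus each $M_j$ is an ideal, and $[y,z]\in M_i\cap M_j$ is orthogonal to $L$. Over $F[t]$ the element $z+t[y,z]$ is extremal with form $g(z+t[y,z],\cdot)$. The coefficients of $t^2$ in (\ref{e1}) and (\ref{e2}) show that $[y,z]$ is a sandwich, so it is central. Now (\ref{e2}), written for $z$ with arguments $z'$ and $y$, reads $0=-g(z,z')[z,y]$. \qed

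\section{Classical algebras}\label{sec:class}

Let $\Phi$ be irreducible. We write $e_\gamma$ and $h_\gamma=[e_\gamma,e_{-\gamma}]$ for the usual elements of $\g_k$, $\h_k$ for the span of the $h_\gamma$, and $u_\gamma(t)$ for the root automorphisms. Let $\Psi$ be the set of long roots, with Weyl group $W(\Psi)$, and let $m$ be the ratio of the squared root lengths. If $\Phi$ is simply laced, then $\Psi=\Phi$. The $h_\alpha$ with $\alpha\in\Psi$ span $\h_k$, so
\[
\s_k=\h_k\oplus\bigoplus_{\alpha\in\Psi}ke_\alpha
\]
is the Chevalley algebra of type $\Psi$. There is a symmetric invariant form $g$ on $\g_\Z$ with $g(e_\alpha,e_{-\alpha})=-1$ for $\alpha\in\Psi$. The conjugates $x$ of these $e_\alpha$ under the Chevalley group are the \emph{long root elements}, and they are extremal with form $g(x,\cdot)$.

We use the following facts about ideals; see \cite{ho}.

\begin{lem}\label{ideals}
Let $F$ be a field of characteristic $p$. If $p=m$, then the $e_\beta$ and $h_\beta$ with $\beta$ short span an ideal $I_F$, which is invariant under the Chevalley group and orthogonal to $\g_F$. Furthermore:
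\begin{itemize}
\item[{\rm(i)}] if $p=2$ and $\Phi$ is $A_1$ or $B_2$, then $\g_F$ is solvable;
\item[{\rm(ii)}] if $(\Phi,p)$ is $(G_2,3)$, $(F_4,2)$, or $(C_n,2)$ with $n\ge3$, then $\Rad(\g_F)$ is the centre, which is zero in the first two cases, and the image of $I_F$ in $\g_F/\Rad(\g_F)$ is a simple proper ideal with zero centraliser;
\item[{\rm(iii)}] otherwise $\g_F/\Rad(\g_F)$ is simple, and $\Rad(\g_F)$ is the centre unless $(\Phi,p)=(B_n,2)$. \qed
\end{itemize}
\end{lem}

The next lemma is proved for fields in Section 4 of \cite{crs}. That proof uses only the Jacobi identity, comparison of coefficients of a single $x_\alpha$, and division by the constants $A_{\alpha,\beta}$. It therefore applies unchanged under the hypotheses below.

\begin{lem}\label{recog}
Let $\Psi$ be a simply-laced root system, and let $x_\alpha$ $(\alpha\in\Psi)$ be elements of a Lie algebra $L$ over $k$, each with zero annihilator in $k$. Suppose that $[[x_\alpha,x_{-\alpha}],x_\beta]=\pair{\beta}{\alpha}x_\beta$, that $[x_\alpha,x_\beta]=A_{\alpha,\beta}x_{\alpha+\beta}$ with $A_{\alpha,\beta}$ a unit if $\alpha+\beta\in\Psi$, and that $[x_\alpha,x_\beta]=0$ if $\alpha+\beta\notin\Psi\cup\{0\}$. Then, after each pair $x_{\pm\alpha}$ is rescaled by mutually inverse units, $e_\alpha\mapsto x_\alpha$ defines a homomorphism from the Chevalley algebra of type $\Psi$ to $L$. \qed
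\end{lem}

\section{Root subgroups}\label{sec:group}

In this section $F$ is algebraically closed of characteristic $p$, and $L$ is finite-dimensional and generated by extremal elements. Let $Y$ be a connected set of pure extremal elements that generates a non-solvable subalgebra $M$. The groups $\Exp(y)$ with $y\in Y$ generate a closed connected subgroup $G$ of $\mathrm{GL}(L)$. We refer to \cite{bo} for algebraic groups.

Put $X=GY$. Let $H$ be the adjoint group of $G/R(G)$ and let $\pi:G\to H$ be the projection. Since $\ad y\in\Lie(G)$ for $y\in Y$, we have a $G$-equivariant homomorphism
\[
\rho=d\pi\circ\ad:M\to\Lie(H).
\]
Fix a maximal torus $T$ of $G$, with weight spaces $L_\mu$.

\begin{prop}\label{group}
The following hold.
\begin{itemize}
\item[{\rm(i)}] $X$ is a single orbit, is closed under nonzero scalars, and spans $M$.
\item[{\rm(ii)}] $\ker\rho\subseteq\Rad(M)$ and $g(\Rad(M),M)=0$.
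\item[{\rm(iii)}] $R(G)$ is unipotent and $H$ is simple. There is a Weyl group orbit $\Psi$ of roots of $H$ such that each $L_\alpha$ with $\alpha\in\Psi$ is spanned by an element of $X$. The grading that Lemma \ref{basic} attaches to $L_\alpha$ and $L_{-\alpha}$ gives $L_\mu$ the degree $\pair{\mu}{\alpha}$. In particular $|\pair{\mu}{\alpha}|\le1$ for all weights $\mu\neq\pm\alpha$.
\item[{\rm(iv)}] Let $\Phi$ be the root system of $H$ if $\Psi$ consists of long roots, and let $\Phi=\Psi$ otherwise. Then $\Phi$ is irreducible, and $\rho(M)$ is, as a graded algebra, a quotient of the Chevalley algebra $\g_F$ of type $\Phi$ by a central ideal. If $\Phi\ne\Psi$, then $\rho(X)$ is the image of the set of long root elements.
\end{itemize}
\end{prop}

\pf The elements $w(t)$ show that all nonzero multiples of two opposite elements of $Y$ are conjugate. The span of $X$ lies in $M$ and is invariant under $\ad Y$. This gives (i).

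The kernel of $d\pi$ is an extension of an abelian algebra by $\Lie(R(G))$, so $\ker\rho$ is solvable. Suppose that $g(x,r)\ne0$ with $x\in X$ and $r\in\Rad(M)$. As $\Rad(M)$ is $G$-invariant, it contains $\exp(x,1)r-r-[x,r]=g(x,r)x$, and hence all of $X$. This is impossible, and (ii) follows. In particular $\rho(x)\neq0$ for $x\in X$.

Take $x,y\in X$ with $g(x,y)=-1$. After conjugation, the cocharacter $\lambda$ of (\ref{torus}) lies in $T$. Conjugation by $\lambda(t)$ takes $\exp(x,s)$ to $\exp(x,t^2s)$. So $G$ is perfect and $R(G)$ is unipotent. Hence $\pi$ has finite kernel on $T$, and we may regard weights as rational combinations of roots.

The torus $T$ preserves the lines $L_2=Fx$ and $L_{-2}=Fy$. Their weights are $\alpha$ and $-\alpha$, where $\alpha$ is a root because $\rho(x)\ne0$. The groups $\pi(\Exp(x))$ and $\pi(\Exp(y))$ are one-dimensional, unipotent and normalised by $\pi(T)$. So they are the root subgroups for $\pm\alpha$. Since $\pi\circ\lambda$ lies in the group they generate and $\langle\alpha,\lambda\rangle=2$, it is the coroot $\alpha^\vee$. The conjugates of one root subgroup generate $H$, so $H$ is simple. As $N_G(T)$ maps onto the Weyl group, (iii) holds with $\Psi$ the orbit of $\alpha$.

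The algebra $\rho(M)$ is spanned by the $H$-orbit of the root vector $\rho(x)$. Suppose that $\alpha$ is long. Then $\rho(M)$ lies in the image of $\g_F$ in $\Lie(H)$. It contains the weight components of all $u_\beta(1)e_\gamma$ with $\gamma\in\Psi$, and hence all root vectors. So it equals this image.

Suppose that $\alpha$ is short, and let $m$ be the ratio of squared root lengths in $H$. There is a short root $\beta$ with $\pair{\beta}{\alpha}=m-2\ge0$ and $[e_\beta,e_\alpha]=\pm me_{\alpha+\beta}$. The vector $e_\beta$ lifts to an element of $\Lie(G)$ of weight $\beta$, which preserves $Fx$ by degree. Therefore $p=m$, and $\rho(M)$ is the image of the ideal $I_F$. This image is not solvable, so $H$ is not of type $B_n$, and $\Psi$ is $A_2$ or $D_n$ with $n\geq3$. Lemma \ref{recog} applies to the short root vectors. The kernel of the resulting graded map lies in $\h_F$, so it is central. \qed

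\medskip
Suppose that $L$ and the elements of $Y$ are defined over a subfield $F_0$. Then so is $G$. If $T$ is split over $F_0$, the lines $L_\alpha$ are defined over $F_0$. Such a torus exists when $F_0$ is separably closed \cite[18.2]{bo}.

\section{Constructing a classical subalgebra over a local ring}\label{sec:sub}

Throughout this section $k$ is a local ring over which every monic polynomial is a product of linear factors. Its residue field $F=k/\m$ is algebraically closed, and $k=F$ is allowed. Let $L$ be a Lie algebra over $k$, free of finite rank and generated by extremal elements. Bars denote reduction modulo $\m$.

Consider the pure extremal elements of $\bar L$ that are images of extremal elements of $L$. Let $X$ be a component of this set, and assume that it generates a non-solvable subalgebra $M$. Let $E$ be the set of extremal elements of $L$ with image in $X$. We use the notation of Section \ref{sec:group} for $\bar L$ and $Y=X$.

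For $x\in E$ the form $g_x$ reduces to $g(\bar x,\cdot)$. So $\exp(x,t)$ is invertible modulo $\m$ and is an automorphism. It follows that every element of $G$ lifts to an automorphism of $L$. It also follows that $X$ is $G$-invariant, so the two meanings of $X$ agree.

\begin{lem}\label{symm}
For $x,y\in E$ we have $g_x(y)=g_y(x)$.
\end{lem}

\pf Expand $[x,[y,[x,[y,v]]]]$ by (\ref{e3}), once for $x$ and once for $y$. This gives
\[
\bigl(g_x([y,v])+g_y([x,v])\bigr)[x,y]+\bigl(g_x(y)-g_y(x)\bigr)[x,[y,v]]=0 .
\]
Suppose first that $\bar x$ and $\bar y$ are opposite. It suffices to make $[x,y]$ and $[x,[y,v]]$ independent modulo $\m$. If $p\ne2$, take $v=x$. If $p=2$, take $\bar v\ne0$ of degree $1$ in the grading of Lemma \ref{basic}. Such a vector exists. Otherwise $[\bar x,\bar y]$ would be central, each element of $X$ would span an abelian ideal modulo the centre, and $M$ would be solvable.

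In general, the irreducibility of $X$ provides $z\in E$ with $\bar z$ opposite to both $\bar x$ and $\bar y$. By (\ref{e2}) we have $g_z([z,v])z=g_z(z)[z,v]$ for all $v$. Taking $v=x$ gives $g_z(z)=0$, and then $g_z([z,L])=0$. Hence $\exp(z,t)^{-1}=\exp(z,-t)$, and $y_t=\exp(z,t)y$ is extremal with form $g_y\circ\exp(z,-t)$. The expression $g_x(y_t)-g_{y_t}(x)$ is a polynomial in $t$. It vanishes whenever $\bar y_t$ is opposite to $\bar x$, which excludes at most two residues $\bar t$. So the polynomial is zero, and we put $t=0$. \qed

\begin{lem}\label{grading}
Let a torus act on $\bar L$ by automorphisms, each of which lifts to an automorphism of $L$. Then its weight decomposition lifts to a Lie algebra grading $L=\bigoplus L_\mu$.
\end{lem}

\pf Choose an element $s$ of the torus that separates the finitely many characters $\mu$ and $\mu+\nu$, where $\mu,\nu$ are weights. Lift it to an automorphism $\sigma$. Group the linear factors of the characteristic polynomial of $\sigma$ according to their residues. Monic polynomials that are coprime modulo $\m$ are comaximal in $k[t]$. So we obtain a $\sigma$-invariant decomposition $L=\bigoplus L_\mu$ lifting the weight decomposition. The component $L_\mu\otimes L_\nu\to L_\kappa$ of the bracket commutes with $\sigma$. If $\kappa\ne\mu+\nu$, the characteristic polynomials on its two sides are comaximal, so it is zero. \qed

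\medskip
We fix such a grading for $T$. The long roots can now be lifted.

\begin{lem}\label{long}
There is a graded homomorphism $\phi:\s_k\to L$ such that the following hold for each $\alpha\in\Psi$.
\begin{itemize}
\item[{\rm(i)}] The element $x_\alpha=\phi(e_\alpha)$ lies in $E$ and spans $L_\alpha$. Its form vanishes on $L_\mu$ for $\mu\ne-\alpha$ and takes the value $-1$ on $x_{-\alpha}$.
\item[{\rm(ii)}] If $\pair{\mu}{\alpha}=-1$, then $\ad x_\alpha$ and $\ad x_{-\alpha}$ are mutually inverse maps between $L_\mu$ and $L_{\mu+\alpha}$.
\item[{\rm(iii)}] $\phi(h_\alpha)$ acts on $L_\mu$ as $\pair{\mu}{\alpha}$ for all $\mu\neq0$.
\end{itemize}
\end{lem}

\pf Lift a generator of $\bar L_\alpha$ to $E$, and apply Lemma \ref{lead} to the grading by $\alpha^\vee$ with $d=2$. After scaling, and by Lemma \ref{symm}, we obtain elements $x_\alpha$ as in (i).

Let $\pair{\mu}{\alpha}=-1$. The map $\ad x_\alpha:L_\mu\to L_{\mu+\alpha}$ is bijective modulo $\m$, so it is bijective. By (\ref{e3}) we have $\ad x_\alpha\ad x_{-\alpha}\ad x_\alpha=\ad x_\alpha$ on $L_\mu$. This proves (ii), and hence (iii) in degrees $\pm1$. In degrees $\pm2$ we use (\ref{e1}). If $\mu\ne0$ and $\pair{\mu}{\alpha}\geq0$, then $\mu+\alpha$ is not a weight, so $x_\alpha$ kills $L_\mu$. This gives (iii) in degree $0$. It also completes the hypotheses of Lemma \ref{recog}, which provides $\phi$. \qed

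\medskip
We turn to the short roots. For a $W(\Psi)$-orbit $O$ of short roots, the span $V_O$ of the $e_\beta$ with $\beta\in O$ is an $\s_k$-submodule of $\g_k$. We regard $L$ as an $\s_k$-module through $\phi$.

\begin{lem}\label{minuscule}
For $\beta\in O$ and $b\in L_\beta$ there is a graded $\s_k$-module map $V_O\to L$ taking $e_\beta$ to $b$.
\end{lem}

\pf Let $\Gamma$ be the submodule of $V_O\oplus L$ generated by $(e_\beta,b)$. It is graded, with weights in $O$. By Lemma \ref{long}(ii), any two of its weight spaces are linked by a product of root vectors that is invertible on the corresponding weight spaces of both summands. So we may assume that $\beta$ is dominant for $\Psi$. Then $(e_\beta,b)$ is a highest weight vector, and $\Gamma_\beta=k(e_\beta,b)$. Moving to the other weights, we see that $\Gamma$ is the graph of the required map. \qed

\medskip
From now on we assume the following, regarding $B_2$ as $C_2$.
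\begin{equation}\label{hyp}
\text{If $\Phi=C_n$ with $n\ge3$, then all nonzero weights of $\bar L$ lie in $\Phi$.}
\end{equation}
For a short root $\beta$ choose $\alpha\in\Psi$ with $\pair{\beta}{\alpha}=-1$. Then $\alpha'=\alpha+m\beta$ is long, and
\[
z_\beta=u_\beta(1)e_\alpha=\sum_{j=0}^m\pm e_{\alpha+j\beta}
\]
is an extremal element of $\g_k$. It has a counterpart in $L$.

\begin{lem}\label{string}
There is an element $z\in E$ in $\bigoplus_{j=0}^mL_{\alpha+j\beta}$ such that all $m+1$ components of $\rho(\bar z)$ are nonzero, and the components of $z$ of weights $\alpha$ and $\alpha'$ are the images under $\phi$ of those of $z_\beta$.
\end{lem}

\pf By Proposition \ref{group}(iv), there is $z\in E$ such that $\rho(\bar z)$ is the image of $\bar z_\beta$. We shall remove the unwanted components of $z$ without changing $\rho(\bar z)$. The resulting extremal elements remain opposite to $x_{-\alpha}$ modulo $\m$, so they stay in $E$.

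Let $\Phi=C_n$, so that $\alpha$ and $\alpha'$ are orthogonal. The grading by $\alpha^\vee+\alpha'^\vee$ has degrees between $-2$ and $2$. Its part of degree $2$ is $L_\alpha\oplus L_{\alpha+\beta}\oplus L_{\alpha'}$, by Proposition \ref{group}(iii) if $n=2$ and by (\ref{hyp}) if $n\geq3$. We apply Lemma \ref{lead}.

In types $B_n$ $(n\ge3)$, $F_4$ and $G_2$, let $\Sigma$ be the set of long roots $\gamma$ orthogonal to $\beta$ with $\pair{\alpha}{\gamma}=1$. This set spans $\beta^\perp$. Indeed, in the first two types we may take $\alpha=\varepsilon_1-\varepsilon_2$ and $\beta=\varepsilon_2$, and then $\Sigma=\{\varepsilon_1\pm\varepsilon_j\mid j\ge3\}$. In type $G_2$ we have $\Sigma=\{\alpha+\alpha'\}$.

For $\gamma\in\Sigma$, the $\gamma$-component of $z$ lies in $\m L$. We can cancel it by applying $\exp(x_{\gamma-\alpha},t)$ with a suitable $t\in\m$. This changes no other component of positive degree for $\alpha^\vee$. So we may assume that the $\gamma$-component vanishes for all $\gamma\in\Sigma$. Then $g_z(x_{-\gamma})=0$ by Lemma \ref{symm}. By Lemma \ref{lead} we may replace $z$ by its component of degree $1$ for $\gamma^\vee$, for each $\gamma\in\Sigma$ in turn. The remaining weights lie in $\alpha+\Q\beta$. By Proposition \ref{group}(iii), applied to $\alpha$ and $\alpha'$, they are the $\alpha+j\beta$ with $0\le j\le m$.

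Finally, multiply $z$ by a unit $c$ and apply the automorphism acting on $L_\mu$ as $t^{\pair{\mu}{\alpha}}$. The two outer components are multiplied by $ct^2$ and $ct^{2-m}$. Since units of $k$ have $m$-th roots, we can normalise both. \qed

\begin{prop}\label{lift}
Under assumption {\rm(\ref{hyp})}, $\phi$ extends to a graded homomorphism $\g_k\to L$. For every root $\gamma$, the reduction of $\phi(e_\gamma)$ lies in $M$ and has nonzero image under $\rho$.
\end{prop}

\pf We may assume that $\Phi\ne\Psi$. Choose one short root $\beta$ in types $B_n$, $C_2$ and $G_2$, two short roots from different $W(\Psi)$-orbits in type $F_4$, and the roots $\varepsilon_i-\varepsilon_1$ $(i\ge2)$ in type $C_n$. For each of them take $z$ from Lemma \ref{string}. Use Lemma \ref{minuscule} to define $\phi$ on the orbits of the roots $\alpha+j\beta$ with $0<j<m$, in such a way that $\phi(z_\beta)=z$. These orbits are distinct, and we call them \emph{primary}.

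Other orbits exist only in types $F_4$ and $C_n$. Each contains a sum $\beta_1+\beta_2$ of roots from two primary orbits, and $[e_{\beta_1},e_{\beta_2}]=\pm e_{\beta_1+\beta_2}$. We fix such a pair, and define $\phi$ on the orbit so that it preserves this product.

Now $\phi$ is a graded map of $\s_k$-modules. We must show that
\[
\delta(u,v)=\phi([u,v])-[\phi(u),\phi(v)]
\]
is zero. This alternating map is $\s_k$-equivariant and vanishes if $u\in\s_k$. By Lemma \ref{long}(i), $\phi$ intertwines $\exp(e_\gamma,t)$ with $\exp(x_\gamma,t)$ for $\gamma\in\Psi$. So whether $\delta$ vanishes on a pair of root vectors depends only on the $W(\Psi)$-orbit of the pair.

Let $\beta$ be one of the chosen roots. By Lemmas \ref{symm} and \ref{long}(i) we have $g_z(x_\gamma)=g(z_\beta,e_\gamma)$ for all $\gamma\in\Psi$. Put $u=e_{-\alpha}$ and $v=e_{-\alpha'}$, and note that $[u,v]$ is zero or a long root vector. Comparing (\ref{e1}) and (\ref{e2}) for $z_\beta$ with the same identities for $z$, we obtain
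\begin{equation}\label{defect}
\delta([z_\beta,u],[z_\beta,v])=\delta(z_\beta,[z_\beta,u])=\delta(z_\beta,[z_\beta,v])=0.
\end{equation}
Modulo $\s_k$ we have $[z_\beta,u]=\pm e_\beta$ and $[z_\beta,v]=\pm e_{-\beta}$. Hence $\delta(e_\beta,e_{-\beta})=0$.

Now let $\beta$ be any root in a primary orbit and let $\gamma\ne\beta$ be short. We show that $\delta(e_\beta,e_\gamma)=0$. The case $\gamma=-\beta$ has just been settled.

Suppose that $\eta=\beta+\gamma$ is a long root. Then $e_\gamma=\pm[e_\eta,e_{-\beta}]$ and $[e_\eta,e_\beta]=0$. So $\delta(e_\beta,e_\gamma)=\pm[x_\eta,\delta(e_\beta,e_{-\beta})]=0$.

Suppose that $\beta+\gamma\notin\Phi\cup\{0\}$. Then the type is $F_4$, or $C_n$ with $n\geq3$, and $\beta+\gamma$ is not a weight of $L$. In type $F_4$ this is because it has degree $2$ for the coroot of some long root, and in type $C_n$ it is (\ref{hyp}). So both products vanish.

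Suppose that $\beta+\gamma$ is short. In type $G_2$ there are two orbits of such pairs. In the notation of (\ref{defect}) they are represented by $(\alpha+\beta,\beta)$ and $(\alpha'-\beta,-\beta)$. The corresponding values of $\delta$ are, up to sign, weight components of the last two expressions in (\ref{defect}), so they vanish.

In types $F_4$ and $C_n$, exactly one of $\gamma$ and $\beta+\gamma$ lies in a primary orbit. If $\gamma$ does, then $\{\beta,\gamma\}$ is conjugate under $W(\Psi)$ to one of our pairs $\{\beta_1,\beta_2\}$, and we are done. Otherwise $e_\gamma=\pm[e_{-\beta},e_{\beta+\gamma}]$, and
\[
[e_\beta,[e_{-\beta},e_{\beta+\gamma}]]=[[e_\beta,e_{-\beta}],e_{\beta+\gamma}]+[e_{-\beta},[e_\beta,e_{\beta+\gamma}]].
\]
Here $2\beta+\gamma\notin\Phi\cup\{0\}$. By the previous cases $\phi$ preserves $[e_{-\beta},e_{\beta+\gamma}]$ and all products on the right. So $\delta(e_\beta,e_\gamma)=0$.

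The elements $u$ with $\delta(u,\g_k)=0$ form a subalgebra. It contains $\s_k$ and the primary $V_O$, so it is $\g_k$. The last assertion holds for long roots and primary orbits by construction, and follows for the other roots by taking products. \qed

\section{Mixed algebras}\label{sec:mixed}

The algebras in this section are counterparts of Tits's groups of mixed type \cite[10.3]{t} and of the related pseudo-reductive groups \cite{cgp}. For an alternating form $b$ in characteristic $2$, define operators
\[
\tau_v:w\mapsto b(v,w)v,\qquad u\wedge v=\tau_{u+v}+\tau_u+\tau_v .
\]
In finite dimension the nonzero $\tau_v$ are long root elements of the symplectic algebra. We have $g(\tau_v,\tau_w)=b(v,w)^2$ and
\begin{equation}\label{sympl}
[\tau_v,\tau_w]=b(v,w)\,v\wedge w=\tau_{w+b(v,w)v}+\tau_w+b(v,w)^2\tau_v .
\end{equation}
Also $[s,u\wedge v]=su\wedge v+u\wedge sv$ for $s$ in the span of these operators.

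\begin{defn}\label{def:mixed}
Let $F\subseteq K$ be fields of characteristic $p$ with $K^p\subseteq F$. The \emph{mixed algebras} over $F$ are the following.
\begin{itemize}
\item[{\rm(a)}] The $F$-subalgebra $\g_F+I_K$ of $\g_K$, where $(\Phi,p)$ is $(G_2,3)$ or $(F_4,2)$.
\item[{\rm(b)}] For $p=2$, the $F$-span of $\{\tau_v\mid q(v)\in U\}$, modulo the scalars that it contains. Here $q$ is a quadratic form of Witt index at least $3$ on a $K$-space $V$ of any dimension, its polar form $b$ is nondegenerate, and $U$ is an $F$-subspace of $K$ containing $F$.
\end{itemize}
\end{defn}

\begin{lem}\label{mixedok}
A mixed algebra is generated by extremal elements, has zero radical, and is not simple.
\end{lem}

\pf In both cases $g$ takes values in $F$. In (a) the algebra is generated by the extremal elements $u_\beta(c)e_\alpha$, with $\alpha$ long, $\beta$ short and $c\in K$. The other claims follow from Lemma \ref{ideals}(ii).

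In (b) the span is a subalgebra by (\ref{sympl}), and the $\tau_v$ are extremal. Let $v,w$ be a hyperbolic pair of singular vectors, and let $a$ be orthogonal to both. Bracketing $\tau_{w+a+q(a)v}$ with $\tau_v$ and $\tau_w$ shows that the span contains $v\wedge a$ and $w\wedge a$. These elements and the products $[v\wedge a,w\wedge a']=a\wedge a'+b(a,a')v\wedge w$ additively generate
\[
D(V)=\Bigl\{\sum u_i\wedge u_i'\Bigm|\sum b(u_i,u_i')=0\Bigr\}.
\]
Apply Lemma \ref{ideals}(ii) to finite-dimensional nondegenerate subspaces of $V$. It shows that, modulo scalars, $D(V)$ is a simple proper ideal with zero centraliser. \qed

\begin{prop}\label{mixedrec}
Let $F$ be separably closed, and let $L\neq0$ be generated by extremal elements, with $\Rad(L)=0$. If the set $E$ of pure extremal elements is connected, then $L$ is simple or mixed.
\end{prop}

\pf Any two elements of $E$ lie in the image of a polynomial map $F^r\to E\cup\{0\}$, built from scalars and the maps $\exp(x,t)$. As $F$ is infinite and $E$ spans $L$, a product of nonzero linear forms cannot vanish on $E$. In particular, the elements of $E$ opposite to a given one span $L$.

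Let $Y$ range over the finite connected subsets of $E$ that generate a non-solvable subalgebra $L_Y$. These subalgebras are finite-dimensional and form a directed system with union $L$. The elements of $Y$ remain pure in $L_Y$, because they are conjugate up to scalars and $L_Y$ is not nilpotent. So Proposition \ref{group} applies to $M_Y=L_Y\otimes\bar F$, where $\bar F$ is the algebraic closure, and gives $\rho_Y$ and $\Phi_Y$. The lines $(M_Y)_\alpha$ with $\alpha\in\Psi$ may be taken to be spanned by elements of $E$. By Lemma \ref{ideals}, one of the following three cases holds for a cofinal set of $Y$, and we consider only these $Y$.

\medskip
\noindent\emph{Case 1: $M_Y/\Rad(M_Y)$ is simple.} Let $J\ne0$ be an ideal and let $x\in E$. Since $J$ is not locally solvable, $(J\cap L_Y)\otimes\bar F$ maps onto $M_Y/\Rad(M_Y)$ for large $Y$. The form $g_x$ induces a nonzero form on this perfect algebra. So $g_x([y,z])\neq0$ for some $y,z\in J$, and (\ref{e2}) gives $x\in J$. Hence $L$ is simple.

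\medskip
\noindent\emph{Case 2: $(\Phi_Y,p)$ is $(G_2,3)$ or $(F_4,2)$.} Then $\rho_Y$ maps $M_Y$ onto $\g_{\bar F}$ with kernel $\Rad(M_Y)$. If $Y\subseteq Y'$, the restriction of $\rho_{Y'}$ to $M_Y$ has solvable kernel. By dimension it is $\rho_Y$ followed by an automorphism of $\g_{\bar F}$. This automorphism maps the closed irreducible cone of long root elements into itself, and hence onto itself. So one $\rho_Y$ extends to $L\otimes\bar F$, with locally solvable kernel. We thus identify $L$ with an $F$-subalgebra that spans $\g_{\bar F}$, in such a way that $E$ consists of long root elements and the forms $g$ agree.

The algebra $L$ contains a nonzero multiple of $e_\alpha$ for each $\alpha\in\Psi$. After rescaling the basis by a torus element, it contains $e_\alpha$ for the simple roots of $\Psi$. Since $g(L,L)\subseteq F$, it then contains $\s_F$. By (\ref{torus}), $L$ is graded. Write $L_\gamma=K_\gamma e_\gamma$. The nonzero $F$-space $K_\gamma$ depends only on the $W(\Psi)$-orbit of $\gamma$, and it is $F$ if $\gamma$ is long.

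We claim that $K_\beta\subseteq F^{1/p}$ for short $\beta$. Choose $\alpha\in\Psi$ with $\pair{\beta}{\alpha}=-1$. The elements $z\in E$ with coefficient $1$ at $e_\alpha$ span $L$. By the Bruhat decomposition each has the form $\prod u_\gamma(c_\gamma)e_\alpha$, with $\gamma$ running over the roots of negative degree for $\alpha^\vee$. If $\gamma$ has degree $-1$, the coefficient of $z$ at $e_{\alpha+\gamma}$ is $\pm c_\gamma$. For long $\gamma$ of degree $-1$ we can make it zero by applying an element of $u_\gamma(F)$, and this does not change $c_\beta$. The only way to write $p\beta$ as a sum of the remaining roots is then $\beta+\dots+\beta$. So the coefficient of $z$ at the long root $\alpha+p\beta$ is $\pm c_\beta^p$, and it lies in $F$. As $K_\beta=K_{\alpha+\beta}$, the claim follows.

The coefficients of the short simple roots in a long root are divisible by $p$. We can therefore rescale again, preserving $\s_F$, so that $1\in K_\beta$ for the short simple roots. We have $K_\beta K_\gamma\subseteq K_{\beta+\gamma}$ whenever all three roots are short. Hence all these spaces equal one ring $K$ between $F$ and $F^{1/p}$, and $K$ is a field.

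Let $h\in L\cap\h_{\bar F}$. The long simple roots take values in $F$ on $h$, and the short ones take values in $K$. The Cartan matrix is unimodular. So, modulo $\h_F$, the element $h$ lies in the common kernel of the long simple roots on $\h_K$. This kernel is spanned by the $h_\beta$ with $\beta$ short and simple. Thus $L=\g_F+I_K$.

\medskip
\noindent\emph{Case 3: $p=2$ and $\Phi_Y=C_n$, where $n\ge3$ may depend on $Y$.} By (\ref{sympl}) we have $g([L,L],L)=0$. Let $W$ be the quotient of $L$ by the radical of $g$. Make it a vector space over $P=F^{1/2}$ by letting $c$ act as multiplication by $c^2$. Then $b=\sqrt g$ is a nondegenerate alternating $P$-bilinear form on $W$. For $x\in E$ write $\tau_x$ for the operator attached to its image in $W$, and let $\tilde L$ be the $F$-span of the $\tau_x$ in $\mathrm{End}_P(W)$. Note that $\tau_{cx}=c\tau_x$ for $c\in F$, where $cx$ is computed in $L$.

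For $y\in Y$ we have $\rho_Y(y)=\tau_{v_y}$ modulo scalars, where the $v_y$ span the natural module and the symplectic product of $v_y$ and $v_{y'}$ is $b(y,y')$. So, for $x_1,\dots,x_r\in Y$, we have $\rho_Y(\sum x_i)=0$ exactly when there is a constant $c$ with
\[
\sum_i b(x_i,y)b(x_i,y')=c\,b(y,y')\qquad(y,y'\in Y).
\]
This holds for all large $Y$ exactly when $\sum\tau_{x_i}$ is a scalar. The elements killed by $\rho_Y$ for all large $Y$ form a locally solvable ideal, which is zero. Together with (\ref{sympl}), this shows that $x\mapsto\tau_x$ identifies $L$ with $\tilde L$ modulo scalars.

The long root spaces give three mutually orthogonal hyperbolic pairs $v_i,w_i$ in the image of $E$. The algebra $\tilde L$ is normalised by the transvections $1+t\tau_x$ with $t\in F$. So it is $\Z^3$-graded by the diagonal torus of these pairs. Let $W_0$ be their orthogonal complement, and put
\[
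K_{ij}=\{c\in P\mid c\,v_i\wedge v_j\in\tilde L\},\qquad A_i=\{a\in W_0\mid v_i\wedge a\in\tilde L\}.
\]
Bracketing with $\tau_{v_i}$ and $\tau_{w_i}$ shows that any $v_i$ may be replaced by $w_i$ in these definitions. Some element of $E$ is orthogonal to neither $w_i$ nor $w_j$, so $K_{ij}\ne0$. After rescaling two of the pairs, $1\in K_{12}\cap K_{13}$. For distinct $i,j,l$, taking products gives
\[
K_{ij}K_{jl}\subseteq K_{il},\qquad K_{ij}A_i\subseteq A_j,\qquad b(A_i,A_j)\subseteq K_{ij}.
\]
So the $K_{ij}$ equal one field $K$ between $F$ and $P$, and the $A_i$ equal one $K$-space $A$. Put $V=A+\sum_i(Kv_i+Kw_i)$. Then $b(V,V)\subseteq K$. For $a$ orthogonal to $v_1$ and $w_1$, each of $v_1\wedge a$ and $w_1\wedge a$ lies in $\tilde L$ exactly when $a\in V$. As in Lemma \ref{mixedok}, $D(V)\subseteq\tilde L$.

Suppose that $x\in E$ has image $w_1+a+sv_1$, with $a$ orthogonal to $v_1$ and $w_1$. The components $w_1\wedge a$ and $\tau_a+s\,v_1\wedge w_1$ of $\tau_x$ lie in $\tilde L$. The first gives $a\in V$. The product of the second with $v_1\wedge v_2$ is $v_1\wedge(sv_2+b(a,v_2)a)$, so $s\in K$. These elements $x$ span $L$. Hence $V$ spans $W$, the form $b$ is nondegenerate on $V$, and $\tilde L$ is spanned by the $\tau_v$ with $v$ in a subset $\Delta$ of $V$. We now regard $\tilde L$ as an algebra of operators on $V$.

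Since $D(V)\subseteq\tilde L$, the set $\Delta$ contains a $K$-basis $(u_i)$ of $V$. For $v=\sum c_iu_i$ we have
\[
\tau_v=\sum_i c_i^2\tau_{u_i}+\sum_{i<j}c_ic_j\,u_i\wedge u_j .
\]
Put $q(v)=\sum_{i<j}c_ic_jb(u_i,u_j)$ and $U=\{c\in K\mid c\,v_1\wedge w_1\in\tilde L\}$. Then $U$ is an $F$-space, and $1\in U$ by (\ref{sympl}). The first sum above lies in $\tilde L$, and the second is congruent to $q(v)\,v_1\wedge w_1$ modulo $D(V)$. So $\tau_v\in\tilde L$ exactly when $q(v)\in U$. Since $K$ is separably closed and $\dim V\geq6$, the Witt index of $q$ is at least $3$. Hence $L$ is mixed. \qed

\section{Proofs of the main theorems}\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{thm:ring}.} We first check that the second hypothesis is more general than the first. If $L/\m L$ is simple, then Lemmas \ref{radical} and \ref{components} show that its form $g$ is nondegenerate and that its pure extremal elements are connected. By Proposition \ref{group}(ii), the geometric fibre has zero radical.

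Fix a maximal ideal $\m$. Adjoin roots of monic polynomials to $k$ repeatedly until every monic polynomial splits, and localise at a maximal ideal over $\m$. The resulting ring $R$ is as in Section \ref{sec:sub}, and it is a filtered colimit of flat, finitely presented $k$-algebras. A surjection $\g_R\to L\otimes R$ with central kernel is defined, with the same properties, over one of these algebras. The image of the spectrum of that algebra is an open neighbourhood of $\m$, and finitely many such neighbourhoods cover the spectrum of $k$. So we may assume that $k=R$.

Put $Z=Z(\bar L)=\Rad(\bar L)$. Since $Z\subseteq[\bar L,\bar L]$, no proper subalgebra of $\bar L$ maps onto $\bar L/Z$. The sandwiches of $\bar L$ lie in $Z$, so the pure images of extremal elements of $L$ generate $\bar L$. By Lemma \ref{components}, their components span commuting ideals $M_1,\dots,M_r$. These are not central and hence not solvable. Let $G_i$, $T_i$, $\Phi_i$ and $\rho_i$ be the objects attached to $M_i$ in Section \ref{sec:group}.

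The group $G_i$ acts trivially on $M_j$ for $j\ne i$. The torus $T_i$ acts trivially on $Z$, since central elements have degree $0$ in the gradings of Lemma \ref{basic}. Moreover $\ker\rho_i$ is a solvable ideal of $\bar L$, so it lies in $Z$. Hence the nonzero weights of $T_1\times\dots\times T_r$ on $\bar L$ form the disjoint union $\Phi$ of the $\Phi_i$. In particular (\ref{hyp}) holds for each $i$.

Lift this grading by Lemma \ref{grading}, and apply Proposition \ref{lift} to each component. The images commute, because the sum of two roots from different $\Phi_i$ is not a weight. So we obtain a graded homomorphism $\phi:\g_k\to L$, where $\g_k$ has type $\Phi$. Its reduction maps onto $\bar L/Z$, and therefore onto $\bar L$. By Nakayama's lemma $\phi$ is surjective. It is injective on each root space, so its kernel is an ideal contained in $\h_k$, and such an ideal is central. \qed

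\medskip
\noindent{\bf Proof of Theorem \ref{thm:field}.} By Lemma \ref{radical} we may assume that $\Rad(L)=0$. Then $L$ has no nonzero sandwiches and has zero centre. By Lemma \ref{components} it is the direct sum of the spans of the components of its set of pure extremal elements. So we may assume that there is one component.

Let $F_s$ be the separable closure of $F$. The radical of $L\otimes F_s$ is Galois-invariant, so it is defined over $F$ and is zero. Each pure extremal element of $L\otimes F_s$ is opposite to one of $L$, so there is still one component. By Proposition \ref{mixedrec}, $L\otimes F_s$ is mixed or simple. In the latter case $L$ is simple. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:levi}.} The nonzero images in $N$ of extremal elements of $L$ are pure and span $N$, and the forms of these elements descend to $N$. By Lemma \ref{components} the images are connected. Choose a finite connected set $Y$ of extremal elements of $L$ whose images are nonzero and span $N$. Replacing $L$ by the subalgebra generated by $Y$, we may assume that $L$ is finite-dimensional.

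In case (ii) we use Section \ref{sec:sub} with $k=F$ and $M=L$. Since $\Rad(N)=0$, the algebra $N$ is a quotient of $\rho(M)$. By Lemma \ref{ideals}, $\Phi$ is not $C_n$ with $n\ge3$. So Proposition \ref{lift} gives a classical subalgebra that maps onto $\rho(M)$, and hence onto $N$.

In case (i), Theorem 1.1 and Section 7 of \cite{crs} show that $N$ is classical of the given type, and that each of its extremal points is conjugate to a root space under the Chevalley group. Let $H_0\le\mathrm{GL}(N)$ be the corresponding split simple group of rank $n$, with split maximal torus $T_0$. Let $G$ be the $F$-group generated by the $\Exp(y)$ with $y\in Y$. Its action on $N$ gives an $F$-morphism $\psi:G\to H_0$.

The image of $d\psi$ contains $\ad N$. This subspace of $\Lie(H_0)$ contains all root spaces and has codimension less than $n$. A proper closed subgroup of $H_0$ has codimension at least $n$, because $T_0$ acts on the coset space with finite kernel. So $\psi$ is surjective. Moreover the orbit map $G\to H_0/T_0$ has surjective differential, so $\psi^{-1}(T_0)$ is a smooth $F$-group. It has a maximal torus $T$ defined over $F$, and $\psi(T)=T_0$. By Proposition \ref{group}(iii), $\ker\psi$ contains no nontrivial torus. Thus $T$ is maximal in $G$ and isogenous to $T_0$, so it is split.

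The lines $L_\alpha$ with $\alpha\in\Psi$ are therefore defined over $F$. Their images in $N$ are root spaces. Every root space occurs, since the Weyl group of $H_0$ is transitive on roots. So $\Psi$ has the given type. Choose generators $x_\alpha\in L$ with $g(x_\alpha,x_{-\alpha})=-1$. They satisfy the hypotheses of Lemma \ref{recog} over $\bar F$ by Lemma \ref{long}, and hence over $F$. They generate the required subalgebra. \qed

\medskip
We finish by showing that type $C$ has to be excluded. The example was suggested by the non-vanishing of second cohomology for fundamental modules of symplectic groups \cite{vigre}, but we verify it directly.

\begin{prop}\label{prop:counter}
Let $F$ have odd characteristic $p$, and let $n>p$ be a multiple of $p$. There is a finite-dimensional Lie algebra $L$ over $F$, generated by extremal elements, such that $\Rad(L)$ is abelian, $L/\Rad(L)\cong\symp_{2n}$, and $\Rad(L)$ has no complementary subalgebra.
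\end{prop}

\pf Let $\g=\symp(V)$, where $V$ has symplectic basis $v_i,w_i$ $(1\le i\le n)$. Put $\omega_i=v_i\wedge w_i$ in the exterior algebra, and $\omega_J=\bigwedge_{i\in J}\omega_i$. Let $f$ be contraction with the symplectic form. It is a sum of commuting operators of square zero, so $f^p=0$. The map $\theta=f^{p-1}:\Lambda^{2p}V\to\Lambda^2V$ sends $v_1\wedge v_2\wedge\omega_{\{3,\dots,p+1\}}$ to $(p-1)!\,v_1\wedge v_2$. Hence its image is the kernel of $f$ on $\Lambda^2V$. Consider the subalgebra
\[
L'=\{(a,s)\in\Lambda^{2p}V\rtimes\g\mid\theta(a)=s\omega_1\}.
\]

A long root element $s$ has square zero on $\Lambda^{2p}V$. So $(0,s)$ and its conjugates $(sa,s)$ are extremal in the semidirect product. Choose $\xi\in\Lambda^2V$ with $f(\xi)=1$ and $s\xi=0$, and choose $a$ with $\theta(a)=\omega_1-\xi$. Then $(sa,s)\in L'$. These elements generate a subalgebra $L$ that maps onto $\g$ with abelian kernel.

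A complement would give a $1$-cocycle $c:\g\to\Lambda^{2p}V$ with $\theta(c(s))=s\omega_1$. Taking its component of weight zero, we may assume that $c$ preserves weights. It then vanishes on the long root vectors, and so on $\h_F$. For $i\neq j$ let $e_{ij}\in\g$ be the root vector with $v_j\mapsto v_i$ and $w_i\mapsto-w_j$. Write
\[
c(e_{ij})=\sum_Jr(J\cup\{i\},J\cup\{j\})\,v_i\wedge w_j\wedge\omega_J,
\]
where $J$ runs over the $(p-1)$-subsets avoiding $i$ and $j$. Thus $r$ is a function on the oriented edges of the hypersimplex, the convex polytope whose vertices are the characteristic vectors of the $p$-subsets of $\{1,\dots,n\}$.

The cocycle identity for $[e_{ij},e_{ji}]$ says that $r$ is antisymmetric. In the identity for $[e_{ij},e_{jl}]=e_{il}$, take the coefficient of $v_i\wedge w_l\wedge\omega_J$, first with $j\notin J$ and then with $j\in J$. This shows that $r$ sums to zero around both kinds of triangle. All $2$-faces of the hypersimplex are triangles, so $r(I,I')=a_{I'}-a_I$ for some scalars $a_I$.

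Put $a=\sum a_I\omega_I$. Then $c(s)=sa$ for the $e_{ij}$ and for the long root vectors, and hence for all $s\in\g$. Therefore $\omega_1-\theta(a)$ is $\g$-invariant, so it is a multiple of $\sum\omega_i$. But $f(\sum\omega_i)=n=0$, whereas $f(\omega_1-\theta(a))=1$. This is a contradiction. \qed

\end{document}
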